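# Exact recovery in the hypergraph block model: the critical window and monotone adversaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Bandeira and Goemans proved that exact recovery in the two-community $k$-uniform hypergraph block model is possible when $I=(\sqrt\alpha-\sqrt\beta)^2/2^{k-1}>1$ and impossible when $I<1$. We strengthen this theorem in two ways. First, we locate the critical window and compute the limiting optimal success probability throughout it. Second, we attain that probability in polynomial time, even after a monotone adversary adds and deletes arbitrarily many hyperedges, provided $k\le3$ or $\alpha>\rho_k\beta$. The constants $\rho_k$ are explicit: $\rho_4=1$, $\rho_5=2$, $\rho_6=3$, $\rho_7=5$. For all other parameters we prove a matching low-degree lower bound.

## 1. Introduction

### Model

Fix $k\ge2$. Let $n$ be even, $V=[n]$ and $L=\log n$. Let
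$$p=\alpha_nL\Big/\binom{n-1}{k-1},\qquad q=\beta_nL\Big/\binom{n-1}{k-1},$$
where $\alpha_n\to\alpha>0$, $\beta_n\to\beta>0$ and $\alpha\ne\beta$.

Choose $\sigma\in\{\pm1\}^V$ uniformly among balanced vectors, and write $V_+,V_-$ for its two communities. A $k$-set is *pure* if $\sigma$ is constant on it, and *mixed* otherwise. The hypergraph $H$ contains each pure set with probability $p$ and each mixed set with probability $q$, independently.

A *bisection* is a balanced vector up to sign. Let $P_n^*$ be the largest probability with which any estimator recovers the bisection $\sigma$ from $H$.

A *monotone adversary*, in the sense of Feige and Kilian [FK], sees $(\sigma,H)$ and gives the algorithm a hypergraph $H'$:

- If $\alpha>\beta$, it may add any pure edges and delete any mixed edges.
- If $\alpha<\beta$, it may add any mixed edges and delete any pure edges.

### Previous results

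**The threshold.** Kim, Bandeira and Goemans [KBG, Theorem 1] proved that $P_n^*\to1$ if $I>1$ and $P_n^*\to0$ if $I<1$. Efficient algorithms reach this threshold [CLW]. It has been extended to several communities and to non-uniform hypergraphs by Zhang and Tan [ZT], Dumitriu and Wang [DW], and Wang [W]. These results locate the threshold to first order and allow no adversary. For $k=2$, Mossel, Neeman and Sly [MNS] gave a necessary and sufficient condition for $P_n^*\to1$.

**Robustness for graphs.** For $k=2$, a semidefinite program (SDP) succeeds when $I>1$ [HWX, B] and tolerates a monotone adversary. Fei and Chen [FC] weakened the requirement to $I\ge1+C/\sqrt{\log n}$.

**Robustness for hypergraphs.** The *similarity matrix* $W$ has zero diagonal, and $W_{ij}$ counts the edges containing $i$ and $j$. Gaudio and Joshi [GJ] proved the conjecture of [KBG] that the SDP on $W$ succeeds when an explicit quantity $I_2$ exceeds $1$. For $k\ge4$ one has $I_2<I$.

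They also proved robustness to entrywise monotone changes of $W$. For $k\ge3$, deleting a mixed hyperedge is not such a change, because it also lowers within-community entries. For $k=3$ and $I>1$, adding triangle inequalities to their SDP repairs this. For $k\ge4$, I know of no earlier efficient algorithm that reaches the threshold against a monotone adversary.

### New results

Put
$$a=\frac{\max(\alpha_n,\beta_n)}{2^{k-1}},\qquad b=\frac{\min(\alpha_n,\beta_n)}{2^{k-1}},\qquad I_n=(\sqrt a-\sqrt b)^2,$$
$$R_n=\sqrt{a/b}\to R>1,\qquad \lambda_n=\frac{n^{1-I_n}}{4\sqrt{\pi\sqrt{ab}\,L}}.$$

**Theorem 1 (critical window).** If $\lambda_n\to0$ then $P_n^*\to1$. If $\lambda_n\to\infty$ then $P_n^*\to0$. If $\lambda_n\to\lambda\in(0,\infty)$ then
$$P_n^*\to\Psi_R(\lambda):=\sum_{j\in\mathbb Z}\exp\Big(-\frac{\lambda R(R^j+R^{-j})}{R-1}\Big)\sum_{s\ge1,\ t\ge0}\frac{\lambda^{s+t}R^{j(s-t)}}{(s+t)!},$$
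and $0<\Psi_R(\lambda)<1$.

Passing to subsequences shows that $P_n^*\to1$ if and only if
$$(I_n-1)\log n+\tfrac12\log\log n\to\infty .$$
In particular, recovery is possible for constant parameters with $I=1$, the case left open in [KBG].

Write $x_\pm=\max(\pm x,0)$ and define
$$\rho_k=\frac1{2k(k-1)}\sum_{r=0}^k\binom kr\big((k-2r)^2-k\big)_+ .$$
For $k=2,\dots,8$ its values are $1,1,1,2,3,5,9$.

**Theorem 2 (optimal robust algorithm).** Suppose $k\le3$ or $\alpha>\rho_k\beta$. There is a randomized polynomial-time algorithm that, against every monotone adversary, recovers $\sigma$ with probability at least $P_n^*-o(1)$. Without an adversary, the same holds for all $k$ and all $\alpha\ne\beta$.

The algorithm knows $k,\alpha,\beta$. Its running time is $O((n+|H'|)^C)$ with an absolute exponent $C$, although the implied constant is large. No algorithm can guarantee more than $P_n^*$, since the adversary may do nothing. To my knowledge, the formula for $\Psi_R$ and efficient robust recovery down to the critical window are new even for $k=2$.

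With unlimited computation, $P_n^*$ is attainable against the adversary for all parameters (Section 2). The next theorem indicates that the condition in Theorem 2 is exactly what efficient algorithms need.

**Theorem 3 (matching barrier).** Let $k\ge4$, let $\alpha_n=\alpha$ and $\beta_n=\beta$, and suppose $\alpha\le\rho_k\beta$. There are a monotone adversary, with output law $\mathcal P$, and an Erdős–Rényi hypergraph law $\mathcal Q$ with the following properties.

1. For some $c>0$, uniformly over polynomials $f$ of degree at most $cn/\log^3n$ in the edge indicators,
$$|\mathbb E_{\mathcal P}f-\mathbb E_{\mathcal Q}f|\le o(1)\sqrt{\operatorname{Var}_{\mathcal Q}f}.$$
2. Any polynomial-time algorithm that recovers $\sigma$ under $\mathcal P$ with probability $s$ yields a polynomial-time test distinguishing $\mathcal P$ from $\mathcal Q$ with advantage $s-o(1)$.

A low-degree bound is evidence of hardness, not a lower bound against all algorithms. On part of this region, Proposition 12 also gives a reduction from noisy 4-XOR.

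### Sources of the methods

The isolation of low-margin vertices follows [MNS]. Section 4 uses local distributions as in [R], together with Lovász–Schrijver products [LS]. Section 5 combines Grothendieck's inequality as used in [GV], local-to-global correlation [BRS], the minimum-norm device from list decoding [KKK, RY], and an energy increment as in weak regularity [FrK]. Section 6 uses the low-degree method (see [KWB]) and is guided by the notion of distribution complexity in [FPV].

## 2. Preliminaries

Until Section 6 we condition on $\sigma$. "Whp" means with probability $1-o(1)$. Constants may depend on $k,\alpha,\beta$. The all-ones matrix is $J$. A *correlation matrix* is a positive semidefinite matrix with unit diagonal. Distance between sign vectors is Hamming distance.

Let $\iota=\operatorname{sgn}(\alpha-\beta)$, and let $\mathrm{cut}_e(x)$ indicate that $x$ is non-constant on $e$. Put
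$$F_G(x)=\iota\sum_{e\in G}\mathrm{cut}_e(x),\qquad \varphi_e(x)=\iota\big(\mathrm{cut}_e(x)-\mathrm{cut}_e(\sigma)\big),\qquad \Delta(x)=\sum_{e\in H}\varphi_e(x).$$

The likelihood of a bisection $x$ is proportional to $\big(\frac{p(1-q)}{q(1-p)}\big)^{-\iota F_H(x)}$. So the posterior modes form the set $\mathrm{Opt}$ of bisections minimizing $F_H$, and
$$P_n^*=\mathbb E\big[\mathbf 1\{\sigma\in\mathrm{Opt}\}/|\mathrm{Opt}|\big].\tag{1}$$

Edges added by the adversary have $\varphi_e\ge0$ everywhere, and deleted edges have $\varphi_e\le0$ everywhere. Hence $F_{H'}(x)-F_{H'}(\sigma)\ge\Delta(x)$. If $\sigma\in\mathrm{Opt}$, it follows that $\sigma$ minimizes $F_{H'}$ and that every minimizing bisection lies in $\mathrm{Opt}$. This gives:

**Selection rule.** If $\sigma\in\mathrm{Opt}$ and a set of bisections contains $\sigma$, then a uniformly random minimizer of $F_{H'}$ in that set equals $\sigma$ with probability at least $1/|\mathrm{Opt}|$.

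Applied to the set of all bisections, this rule attains $P_n^*$ against every adversary. Our algorithm will apply it to a set of polynomial size.

We use one cited result about random hypergraphs [GJ, Theorem 5]: if the edges are independent with probabilities $O(L/n^{k-1})$, then the operator norm satisfies $\mathbb E\|W-\mathbb EW\|=O(\sqrt L)$.

Also $\mathbb EW_{ij}\le K_0L/n$, where $K_0=k\max(\alpha,\beta)$, so $\mathbb P(W_{ij}\ge3)=O(L^3/n^3)$. Thus whp
$$\|W-\mathbb EW\|\le L^{3/4},\qquad \max_{i,j}W_{ij}\le2.\tag{2}$$

## 3. The critical window

### 3.1 Margins

Let $c_{e,v}$ be the value of $\varphi_e$ when only $v\in e$ is flipped. It equals $\iota$ if $e$ is pure, $-\iota$ if $e\setminus\{v\}$ lies in the community opposite to $v$, and $0$ otherwise. The *margin* of $v$ is
$$D_v=\sum_{e\in H,\ e\ni v}c_{e,v}.$$

For a sign vector $x$, let $y_v=\mathbf 1\{x_v\ne\sigma_v\}$. Then
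$$\Big|\varphi_e(x)-\sum_{v\in e}c_{e,v}y_v\Big|\le3\sum_{\{i,j\}\subset e}y_iy_j.\tag{3}$$
Indeed, suppose $t$ vertices of $e$ are flipped. The left side is $0$ for $t\le1$, and at most $t+1\le3\binom t2$ for $t\ge2$.

**Lemma 4.** Let $D$ be the sum defining $D_v$, with a deterministic family of $O(n^{k-2})$ sets omitted. For each fixed integer $j$,
$$\mathbb P(D=j)\sim2\lambda_nR^j/n.$$
Uniformly over all integers $j$,
$$\mathbb P(D\le j)\le C\lambda_nR_n^j/n+n^{-\omega(1)}.$$

*Proof.* $D$ is a difference of two independent binomials. Each has at least $n/3$ trials, and their means are $aL(1+O(1/n))$ and $bL(1+O(1/n))$. On $[0,L^2]$, their mass functions agree with those of $\mathrm{Poi}(aL)$ and $\mathrm{Poi}(bL)$ up to a factor $1+O(L^4/n)$. All four laws put mass $n^{-\omega(1)}$ above $L^2$.

The difference of the two Poisson variables equals $j$ with probability
$$e^{-(a+b)L}R_n^j\,\mathcal I_{|j|}(2\sqrt{ab}\,L),$$
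where $\mathcal I_j$ is the modified Bessel function. Now use $\mathcal I_j\le\mathcal I_0$, and $\mathcal I_j(z)\sim e^z/\sqrt{2\pi z}$ for fixed $j$. The additive error is negligible in the first claim because $\lambda_n\ge n^{-O(1)}$. ∎

**Lemma 5.** For fixed integers $j_1,\dots,j_r$ and distinct vertices $v_1,\dots,v_r$,
$$\mathbb P(D_{v_i}=j_i\text{ for all }i)\sim\prod_{i=1}^r\frac{2\lambda_nR^{j_i}}n.$$

*Proof.* Let $\mathcal S$ consist of the $O(n^{k-2})$ sets containing at least two of the $v_i$. Put $Z=|H\cap\mathcal S|$, so that $\mathbb P(Z\ge t)\le(CL/n)^t$. Omitting $\mathcal S$ changes each margin by at most $Z$. The resulting sums are independent of each other and of $H\cap\mathcal S$.

By Lemma 4, the event $Z=0$ contributes the claimed main term. For fixed $t$, the event $1\le Z<t$ contributes $O(L/n)$ times that term. For a large enough constant $t$, the event $Z\ge t$ is negligible, since $\lambda_n\ge n^{-O(1)}$. ∎

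Fix
$$c_0=\frac1{40\log R},\qquad \ell=\lfloor c_0L\rfloor,\qquad \varepsilon=\min\Big(\frac{c_0}{6K_0},\frac14\Big).$$
Call $v$ *weak* if $D_v<2\ell$.

**Lemma 6.** If $\lambda_n$ is bounded, then whp:

1. No two weak vertices lie in a common edge of $H$, or in two intersecting edges.
2. $\Delta(x)>0$ for every balanced $x$ at distance at least $\varepsilon n$ from both $\sigma$ and $-\sigma$.

*Proof.* For part 1, fix $u\ne v$ and intersecting $k$-sets $e\ni u$ and $f\ni v$, possibly equal. Omit from $D_u$ and $D_v$ the sets $e,f$ and all sets containing both $u$ and $v$. The two resulting sums are independent of each other and of the presence of $e,f$. By Lemma 4, each is at most $2\ell+4$ with probability at most $n^{-0.9}$.

Under (2), the omissions change each margin by at most $4$. The expected number of such quadruples $(u,v,e,f)$ with $e,f\in H$ is $O(nL^2)$. So part 1 fails with probability at most $O(L^2n^{-0.8})+o(1)$.

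For part 2, let $N_x$ count the pure sets that $x$ cuts. In each community, $x$ has at least $\varepsilon n/2$ vertices of each sign, so $N_x=\Omega(n^k)$. By balance, $N_x$ also counts the mixed sets that $x$ does not cut. Therefore
$$\mathbb P(\Delta(x)\le0)\le\mathbb E R_n^{-\Delta(x)}\le e^{-N_x(\sqrt p-\sqrt q)^2}=e^{-\Omega(nL)}.$$
Sum over at most $2^n$ vectors. ∎

### 3.2 A local inequality

The next inequality serves both the statistical and the algorithmic analysis. Call a vector–matrix pair $(y,Y)$ *small* if, for all $i,j$,
$$Y\succeq0,\qquad Y_{jj}=y_j,\qquad 0\le Y_{ij}\le y_j,\qquad \sum_iY_{ij}\le2\varepsilon n\,y_j.$$
Put $d_v=\min(D_v,\ell)$ and
$$\Lambda_e(y,Y)=\sum_{v\in e}c_{e,v}y_v-3\sum_{\{i,j\}\subset e}Y_{ij}.$$

**Lemma 7.** If $\lambda_n$ is bounded, then whp every small pair satisfies
$$\sum_{e\in H}\Lambda_e(y,Y)\ge\sum_vd_vy_v.$$

*Proof.* The left side equals $\sum_vD_vy_v-\frac32\langle W,Y\rangle$. Let $V_0$ be the set of non-weak vertices, and write $y(S)=\sum_{v\in S}y_v$. We split $\langle W,Y\rangle$ into three parts, using (2) and Lemma 6.

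- Pairs of weak vertices contribute $0$.
- Each $j\in V_0$ has at most one weak neighbour. So pairs with exactly one weak vertex contribute at most $4y(V_0)$.
- On $V_0\times V_0$, the matrix $\mathbb EW$ contributes at most $2\varepsilon K_0L\,y(V_0)$. This block of $Y$ is positive semidefinite with trace $y(V_0)$, so $W-\mathbb EW$ contributes at most $L^{3/4}y(V_0)$.

Hence $\frac32\langle W,Y\rangle\le\ell\,y(V_0)$ for large $n$. Finally, $D_v-\ell\ge d_v$ on $V_0$, and $D_v\ge d_v$ everywhere. ∎

Let $M_\pm=\min_{v\in V_\pm}d_v$. Let $U_\pm$ be the sets of minimizers, and put $N_\pm=|U_\pm|$. Define $U=U_+\cup U_-$ if $M_++M_-=0$, and $U=\varnothing$ otherwise.

If $y\ge0$ and $y(V_+)=y(V_-)$, then
$$\sum_vd_vy_v=(M_++M_-)y(V_+)+\sum_{v\in V_+}(d_v-M_+)y_v+\sum_{v\in V_-}(d_v-M_-)y_v.$$
Since the $d_v$ are integers, for such $y$ we have
$$M_++M_-\ge0\quad\Longrightarrow\quad\sum_vd_vy_v\ge\tfrac12\,y(V\setminus U).\tag{4}$$

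### 3.3 Proof of Theorem 1

**The case $\lambda_n\to\infty$.** By Lemma 5 with $r=1,2$ and Chebyshev's inequality, whp each community contains a vertex of margin $-4$. By (2) and (3), swapping two such vertices gives $\Delta\le-8+6<0$. So $\sigma\notin\mathrm{Opt}$, and (1) gives $P_n^*\to0$.

In the remaining cases $\lambda_n$ is bounded. If a balanced $x$ is within distance $\varepsilon n$ of $\sigma$, then $(y,yy^{\mathsf T})$ is small and $y(V_+)=y(V_-)$. Combining (3), (4) and Lemmas 6 and 7, whp the following holds:

$(*)$ If $M_++M_-\ge0$, then $\sigma\in\mathrm{Opt}$, and every member of $\mathrm{Opt}$ is obtained from $\sigma$ by flipping a subset of $U$.

**The case $\lambda_n\to0$.** Lemma 4 and a union bound show that whp all margins are positive. By $(*)$, $\mathrm{Opt}=\{\sigma\}$.

**The case $\lambda_n\to\lambda\in(0,\infty)$.** Consider the numbers of vertices of margin $j$ in $V_+$ and in $V_-$, for $j$ in a fixed finite range. By Lemma 5 and factorial moments, they converge jointly to independent Poisson variables with means $\lambda R^j$. Lemma 4 gives $\mathbb P(\min_vD_v\le j)\le C\lambda R^j+o(1)$, which controls $j\to-\infty$.

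Hence $(M_+,N_+)$ and $(M_-,N_-)$ converge to independent copies of the probability law
$$\mathbb P(M=j,\,N=s)=\exp\Big(-\frac{\lambda R^{j+1}}{R-1}\Big)\frac{(\lambda R^j)^s}{s!},\qquad j\in\mathbb Z,\ s\ge1.\tag{5}$$

In particular, whp $M_\pm<\ell$ and $N_++N_-\le\log_2n$. The vertices of $U_+\cup U_-$ are then weak, so no edge contains two of them. Flipping any $i$ vertices of $U_+$ and any $i$ vertices of $U_-$ therefore gives exactly $\Delta=i(M_++M_-)$. Together with $(*)$, this yields:

- If $M_++M_-<0$, then $\sigma\notin\mathrm{Opt}$.
- If $M_++M_->0$, then $\mathrm{Opt}=\{\sigma\}$.
- If $M_++M_-=0$, then $\sigma\in\mathrm{Opt}$ and $|\mathrm{Opt}|=\sum_i\binom{N_+}i\binom{N_-}i=\binom{N_++N_-}{N_+}$.

Substitute (5) into (1), with $M_+=j$ and $N_+=s$. The event $\{M_-=-j,\ N_-=t\}$ gives the term $(j,s,t)$ of $\Psi_R$ for $t\ge1$. The event $\{M_->-j\}$ has limiting probability $\exp(-\lambda R^{1-j}/(R-1))$ and gives the term with $t=0$.

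Both strict signs of $M_++M_-$ have positive limiting probability, so $0<\Psi_R(\lambda)<1$. ∎

The proof also shows that if $\lambda_n$ has a finite limit, then whp
$$|U|\le\log_2n,\qquad\text{and}\qquad \sigma\in\mathrm{Opt}\iff M_++M_-\ge0.\tag{6}$$

## 4. From approximate to exact recovery

**Proposition 8.** There is a polynomial-time map from pairs $(H',\tau)$, with $\tau\in\{\pm1\}^V$, to sets of bisections, with the following property. Suppose $\lambda_n$ has a finite limit. Then whp, if $\sigma\in\mathrm{Opt}$, the output contains $\sigma$ for every monotone perturbation $H'$ and every $\tau$ within distance $\varepsilon n$ of $\sigma$.

*Proof.* For each integer $B$ with $|B|\le|H'|$ we define a semidefinite system. Its variables are a vector $z$, a symmetric matrix $X$, and a probability distribution $\nu_e$ on $\{\pm1\}^e$ for each $e\in H'$. For signs $s,t$, write
$$\nu_j(t)=\frac{1+tz_j}2,\qquad \nu_{ij}(s,t)=\frac{1+sz_i+tz_j+stX_{ij}}4.$$
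The constraints are:

- **(a)** $\begin{pmatrix}1&z^{\mathsf T}\\z&X\end{pmatrix}$ is a correlation matrix, and $\sum_iz_i=0$.
- **(b)** $\nu_{ij}(s,t)\ge0$ for all $i,j,s,t$.
- **(c)** $\sum_i\nu_{ij}(-\tau_i,t)\le\varepsilon n\,\nu_j(t)$ for all $j,t$.
- **(d)** Each $\nu_e$ has first moments $z_i$ and second moments $X_{ij}$, for $i,j\in e$.
- **(e)** $\iota\sum_{e\in H'}\mathbb E_{\nu_e}\mathrm{cut}_e\le B$.

For each $v$, let $S_v$ be the set of signs $s$ for which the system remains feasible after adding $z_v=s$. If $\prod_v|S_v|\le n$, output all balanced vectors in $\prod_vS_v$. Do this for every $B$.

Consider $B=F_{H'}(\sigma)$. The point mass at $\sigma$ is feasible, so $\sigma\in\prod_vS_v$. By (6), it suffices to prove that $S_v=\{\sigma_v\}$ for $v\notin U$.

Take any feasible point and set
$$y_j=\nu_j(-\sigma_j),\qquad Y_{ij}=\nu_{ij}(-\sigma_i,-\sigma_j).$$
If $u_0,\dots,u_n$ are Gram vectors for the matrix in (a), then $Y$ is the Gram matrix of the vectors $(u_0-\sigma_iu_i)/2$. Thus $Y\succeq0$ and $Y_{jj}=y_j$. Constraint (b) gives $0\le Y_{ij}\le y_j$.

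By (b) and (c), the indices $i$ with $\tau_i=\sigma_i$ contribute at most $\varepsilon ny_j$ to $\sum_iY_{ij}$. There are at most $\varepsilon n$ other indices, and each contributes at most $y_j$. So $(y,Y)$ is small. Also, (a) gives $y(V_+)=y(V_-)$.

There are three kinds of edges.

- For $e\in H\cap H'$, (3) and (d) give $\mathbb E_{\nu_e}\varphi_e\ge\Lambda_e(y,Y)$.
- For an added edge, $\mathbb E_{\nu_e}\varphi_e\ge0$.
- For a deleted edge, all $c_{e,v}\le0$, so $\Lambda_e(y,Y)\le0$.

Now (e), Lemma 7, (6) and (4) give
$$0\ge\sum_{e\in H'}\mathbb E_{\nu_e}\varphi_e\ge\sum_{e\in H}\Lambda_e(y,Y)\ge\tfrac12\,y(V\setminus U).$$
The constraint $z_v=-\sigma_v$ means $y_v=1$, so it is infeasible for $v\notin U$. ∎

**Precision.** We describe SDPs as if they were solved exactly, but inverse-polynomial accuracy suffices. The argument above combines constraints with polynomially bounded multipliers to reach the contradiction $0\ge\frac12$. The estimates in the next section have constant relative slack.

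## 5. Robust approximate recovery

It remains to find $\tau$. In Sections 5.1–5.3 we assume $\alpha>\rho_k\beta$. In particular, $\alpha>\beta$.

### 5.1 A pairwise signal that the adversary cannot erase

For $|m|\le1$, define
$$\psi_m(r)=k(k-1)(1-m^2)-4r(k-r).$$
If $e$ has $r$ vertices in $V_+$, then $\psi_m(r)=\sum_{i\ne j\in e}(\sigma_i\sigma_j-m^2)$, summed over ordered pairs. Note that $\psi_0(r)=(k-2r)^2-k$.

**Lemma 9.** Let $\theta=(1+m)/2$, $r\sim\mathrm{Bin}(k,\theta)$ and $\theta_*=\theta^k+(1-\theta)^k$. Then
$$\mathbb E\,\psi_m(r)_-\le\rho_k\,\theta_*\,\psi_m(0).$$

*Proof.* Since $\mathbb E\,r(k-r)=k(k-1)\theta(1-\theta)$, we have $\mathbb E\psi_m(r)=0$. So it suffices to bound $\mathbb E\psi_m(r)_+$.

Expanding $(\theta^r-(1-\theta)^r)(\theta^{k-r}-(1-\theta)^{k-r})\ge0$ gives
$$\theta^r(1-\theta)^{k-r}+\theta^{k-r}(1-\theta)^r\le\theta_*.$$
Also $\psi_m(r)=\psi_m(k-r)\le(1-m^2)\psi_0(r)$. Pairing $r$ with $k-r$, we obtain
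$$\mathbb E\psi_m(r)_+\le\tfrac12\theta_*(1-m^2)\sum_r\binom kr\psi_0(r)_+=\rho_k\theta_*\psi_m(0).\qquad∎$$

### 5.2 Splitting a set

Fix $\eta=\varepsilon/4$ and $K=2k^2\alpha/\beta$. For $A\subset V$, put
$$N=|A|,\qquad m=\frac1N\sum_{i\in A}\sigma_i,\qquad \Gamma=\beta L\binom Nk\Big/\binom{n-1}{k-1}.$$
In this subsection vectors and matrices are indexed by $A$, and $W^G$ is the similarity matrix of the edges of $G$ that lie inside $A$.

**Procedure Split$(A)$.**

1. Draw $\mu\in[0,1]$ and $B\in[0,3K\Gamma]$ independently and uniformly.
2. Let $X$ minimize $\|X-\mu J\|_F$ over correlation matrices with $\langle W^{H'},J-X\rangle\le B$. The matrix $J$ is always feasible.
3. Draw $j\in A$ and $t\in[-1,1]$ uniformly. Return $S=\{i\in A:X_{ij}\ge t\}$.

**Lemma 10.** There is $c_3\in(0,1)$ such that, for every fixed $\delta>0$, the following holds whp. For every monotone perturbation $H'$ and every $A$ with $N\ge\delta n$ and $|m|\le1-\eta$,
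$$\mathbb E\Big(\sum_{i\in S}(\sigma_i-m)\Big)^2\ge c_3N^2,$$
where the expectation is over the choices made by Split. The constant $c_3$ does not depend on $\delta$.

*Proof.* Set
$$c_1=(\alpha/\beta-\rho_k)2^{-k}\eta,\qquad c_2=\frac{c_1^2}{2K^2},\qquad \gamma=\min\Big(\frac{c_1}{1+K},\frac{c_2}4\Big).$$
Let $G=H\cap H'$. It contains every pure edge of $H$.

*Step 1: estimates that are uniform in $A$.* Consider a deterministic family of $e^{O(n)}$ uniformly bounded functions $f$ on $k$-sets. By Bernstein's inequality and a union bound, whp every sum $\sum_{e\in H}f(e)$ is within $O(n\sqrt L)$ of its mean. This error is $o(\Gamma)$ when $N\ge\delta n$.

Apply this first to $x^{\mathsf T}W^Hx'$, for all $A$ and all sign vectors $x,x'$. Grothendieck's inequality states that $|\langle E,Z\rangle|\le2\max_{x,x'}x^{\mathsf T}Ex'$ for every real matrix $E$ and correlation matrix $Z$. So, uniformly over correlation matrices $Z$,
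$$\langle W^H-\mathbb EW^H,Z\rangle=o(\Gamma).\tag{7}$$
Moreover $\mathbb EW^H_{ij}\le p\binom{N-2}{k-2}\le K\Gamma/(2N^2)$. Therefore
$$\langle W^G,J\rangle\le\langle W^H,J\rangle\le K\Gamma.\tag{8}$$

Next let $r_e=|e\cap V_+|$. Whatever the adversary does,
$$\langle W^G,\sigma\sigma^{\mathsf T}-m^2J\rangle=\sum_{e\in G,\ e\subset A}\psi_m(r_e)\ge\sum_{e\in H,\ e\subset A}\Big(\psi_m(0)\mathbf 1\{e\text{ pure}\}-\psi_m(r_e)_-\Big).$$
Only mixed edges contribute negative parts. With $r$ as in Lemma 9, the last sum therefore has mean
$$\Gamma\Big(\frac\alpha\beta\,\theta_*\psi_m(0)-\mathbb E\psi_m(r)_-+o(1)\Big).$$
We have $\theta_*\ge2^{1-k}$ and $\psi_m(0)\ge2\eta$. By Lemma 9, the mean is at least $(4c_1-o(1))\Gamma$. Concentration over all $A$ now gives
$$\langle W^G,\sigma\sigma^{\mathsf T}-m^2J\rangle\ge2c_1\Gamma.\tag{9}$$

*Step 2: good guesses.* Added edges are pure, so
$$B_*:=\langle W^{H'},J-\sigma\sigma^{\mathsf T}\rangle=\langle W^G,J-\sigma\sigma^{\mathsf T}\rangle\le2K\Gamma.$$
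With probability at least $\gamma^2/(3K)$, we have $|\mu-m^2|\le\gamma$ and $B_*\le B\le B_*+\gamma\Gamma$. Assume this from now on. Then $\sigma\sigma^{\mathsf T}$ is feasible.

Put $\widetilde X=X-\mu J$. Since $J-X$ is entrywise nonnegative and $G\subset H'$, we have $\langle W^G,J-X\rangle\le B_*+\gamma\Gamma$. By (8) and (9),
$$\langle W^G,\widetilde X\rangle\ge(2c_1-\gamma-\gamma K)\Gamma\ge c_1\Gamma.$$

*Step 3: $\widetilde X$ is large.* The entrywise square
$$\widetilde X\circ\widetilde X=X\circ X-2\mu X+\mu^2J$$
is a bounded combination of correlation matrices, so (7) applies to it. Use Cauchy–Schwarz and the entrywise bounds $0\le W^G\le W^H$:
$$c_1^2\Gamma^2\le\langle W^G,J\rangle\,\langle W^H,\widetilde X\circ\widetilde X\rangle\le K\Gamma\Big(\frac{K\Gamma}{N^2}\|\widetilde X\|_F^2+o(\Gamma)\Big).$$
Hence $\|\widetilde X\|_F^2\ge c_2N^2$.

*Step 4: $X$ correlates with $\sigma$.* The matrix $X$ is the projection of $\mu J$ onto a convex set containing $\sigma\sigma^{\mathsf T}$. So
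$$\langle\widetilde X,\sigma\sigma^{\mathsf T}-\mu J\rangle\ge\|\widetilde X\|_F^2\ge c_2N^2.$$
Replacing $\mu$ by $m^2$ in the second argument costs at most $2\gamma N^2$. Also $\langle J,\sigma\sigma^{\mathsf T}-m^2J\rangle=0$. With $\xi=\sigma-m\mathbf 1$, we obtain
$$\xi^{\mathsf T}X(\sigma+m\mathbf 1)=\langle X,\sigma\sigma^{\mathsf T}-m^2J\rangle\ge c_2N^2/2.$$
Thus $\sum_j|(X\xi)_j|\ge c_2N^2/4$.

Since $\sum_i\xi_i=0$,
$$(X\xi)_j=\int_{-1}^1\ \sum_{i:\,X_{ij}\ge t}\xi_i\ dt.$$
Therefore $\mathbb E_{j,t}\big|\sum_{i\in S}\xi_i\big|\ge c_2N/8$. Jensen's inequality and the probability bound in Step 2 prove the lemma with $c_3=\gamma^2c_2^2/(192K)$. ∎

### 5.3 Repeated splitting

**Proposition 11.** There is a randomized polynomial-time algorithm with the following property. Whp over $H$, for every monotone perturbation $H'$, with probability at least $1-2^{-n}$ it outputs a list containing a vector within distance $\varepsilon n$ of $\sigma$.

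*Proof.* Choose a constant $T$ with $(1-c_3)^T\le\eta$, and then put $\delta=\eta2^{-T}$. Start from the partition $\{V\}$. In each of $T$ rounds, replace every cell $A$ of size at least $\delta n$ by $S$ and $A\setminus S$, where $S=\mathrm{Split}(A)$. Discard empty cells. Finally, list all sign vectors that are constant on cells. There are at most $2^{2^T}$ of them.

Write $m_A$ for the mean of $\sigma$ on $A$. After $t$ rounds, let
$$\Phi_t=\frac1n\sum_A\sum_{i\in A}(\sigma_i-m_A)^2=\frac1n\sum_A|A|(1-m_A^2).$$
By the variance decomposition, splitting $A$ lowers $n\Phi_t$ by at least $\big(\sum_{i\in S}(\sigma_i-m_A)\big)^2/|A|$.

Cells smaller than $\delta n$ contribute at most $\eta$ to $\Phi_t$. Cells with $|m_A|>1-\eta$ contribute at most $2\eta$. So the remaining cells contain at least $(\Phi_t-3\eta)n$ vertices. Lemma 10 holds for all sets simultaneously, so it applies to these cells although they depend on $H'$. Thus
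$$\mathbb E\Phi_{t+1}-3\eta\le(1-c_3)(\mathbb E\Phi_t-3\eta).$$

It follows that $\mathbb E\Phi_T\le4\eta$, so $\Phi_T\le8\eta$ with probability at least $1/2$. In that case, giving each cell its majority sign makes
$$\tfrac12\sum_A|A|(1-|m_A|)\le\tfrac12n\Phi_T\le\varepsilon n$$
errors. Repeat the whole procedure $n$ times independently. ∎

### 5.4 The other cases of Theorem 2

The conclusion of Proposition 11 also holds in the two remaining settings. We use
$$\mathbb EW=uJ+w\sigma\sigma^{\mathsf T}-(u+w)\mathrm{Id},\qquad w=\frac{p-q}2\binom{n/2-2}{k-2},$$
where $u=O(L/n)$ and $|w|=\Theta(L/n)$.

**No adversary.** Let $\Pi=\mathrm{Id}-J/n$. By (2), $\|\Pi W\Pi-w\sigma\sigma^{\mathsf T}\|=o(L)$. By the Davis–Kahan theorem, the unit eigenvector of $\Pi W\Pi$ whose eigenvalue is largest in absolute value lies within $o(1)$ of $\pm\sigma/\sqrt n$. Its sign vector, or the negative of that vector, has $o(n)$ errors. List both.

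**$k\le3$ and $\alpha<\beta$.** Define
$$\kappa_e(X)=\frac1{2(k-1)}\sum_{\{i,j\}\subset e}(1-X_{ij}).$$
For $k\le3$ we have $\kappa_e(\sigma\sigma^{\mathsf T})=\mathrm{cut}_e(\sigma)$. Let $X$ maximize $\sum_{e\in H'}\kappa_e(X)$ over correlation matrices with $\langle J,X\rangle=0$ and $\kappa_e(X)\le1$ for all $e\in H'$.

The differences $\kappa_e(X)-\kappa_e(\sigma\sigma^{\mathsf T})$ have nonnegative sum over $H'$. They are nonpositive on added edges and nonnegative on deleted edges. So their sum over $H$ is nonnegative, which means $\langle W,X-\sigma\sigma^{\mathsf T}\rangle\le0$.

Since $w<0$, (2) gives $|w|(n^2-\sigma^{\mathsf T}X\sigma)\le2nL^{3/4}$. Hence some column $j$ satisfies $\sum_i(1-\sigma_i\sigma_jX_{ij})=o(n)$. List the sign vectors of all columns of $X$, together with their negatives.

### 5.5 Proof of Theorem 2

Since $\rho_2=\rho_3=1$, Sections 5.3 and 5.4 cover all cases of the theorem. Compute the list of approximate labelings, and apply Proposition 8 to each of them. Among the distinct bisections obtained, output a uniformly random minimizer of $F_{H'}$. If there are none, output an arbitrary bisection. The number and the sizes of the SDPs are bounded by polynomials of absolute degree in $n+|H'|$.

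By passing to subsequences, we may assume that $\lambda_n$ converges in $[0,\infty]$. If the limit is infinite, then $P_n^*\to0$ and there is nothing to prove. Otherwise, outside an event of probability $o(1)$, the final set contains $\sigma$ whenever $\sigma\in\mathrm{Opt}$. The selection rule and (1) give success probability at least $P_n^*-o(1)$. ∎

## 6. The barrier

### 6.1 Proof of Theorem 3

**The adversary.** It acts independently on each $k$-set, so that a set with $r$ vertices in $V_+$ appears with probability $g(r)L/\binom{n-1}{k-1}$. We keep $g(0)=g(k)=\alpha$ and $g(r)=g(k-r)$. Initially $g(r)=\beta$ for $0<r<k$, and
$$\Sigma:=\sum_r\binom krg(r)\psi_0(r)=2k(k-1)(\alpha-\beta).$$
The adversary modifies $g$ as follows.

- **If $\beta<\alpha\le\rho_k\beta$:** for each $0<r<k$ with $\psi_0(r)>0$, lower $g(r)$ by $(\alpha-\beta)/(\rho_k-1)\le\beta$. Since $\sum_{0<r<k}\binom kr\psi_0(r)_+=2k(k-1)(\rho_k-1)$, this makes $\Sigma=0$.
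- **If $\alpha<\beta$ and $k\ge5$:** raise $g(1)$ and $g(k-1)$ by $(\beta-\alpha)/(k-4)$. Since $\psi_0(1)=(k-1)(k-4)$, this makes $\Sigma=0$.
- **If $\alpha<\beta$ and $k=4$:** raise $g(1)$ and $g(3)$ to $L^2$. Since $\psi_0(1)=0$, this leaves $\Sigma=O(1)$.

View $g$ as a function on $\{\pm1\}^k$, with mean $\bar g$. Put $d=\bar gL=O(L^3)$ and $h=g/\bar g-1$. The function $h$ is bounded, even, symmetric and has mean zero.

All degree-two Fourier coefficients of $h$ equal $h_2=\Sigma/(2^kk(k-1)\bar g)$. In the first two cases $h_2=0$, and in the third $h_2=O(L^{-2})$. So in every case $dh_2^2\to0$.

Let $\mathcal Q$ have edge probability $\bar p=d/\binom{n-1}{k-1}$.

**Part 1.** Under $\mathcal Q$, products of standardized edge indicators form an orthonormal basis. By Cauchy–Schwarz, it suffices to show that the squared $\mathcal P$-means of the non-constant basis elements of degree at most $D=\lfloor cn/d\rfloor$ sum to $o(1)$.

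Let $\sigma'$ be an independent copy of $\sigma$, and put
$$Z=\frac{\bar p}{1-\bar p}\sum_eh(\sigma_e)h(\sigma'_e).$$
With $F$ ranging over families of $k$-sets, the sum in question is
$$\sum_{1\le|F|\le D}\Big(\frac{\bar p}{1-\bar p}\Big)^{|F|}\Big(\mathbb E_\sigma\prod_{e\in F}h(\sigma_e)\Big)^2\le\sum_{t=1}^D\frac{\mathbb EZ^t}{t!}.\tag{10}$$
The inequality holds because the terms of $\mathbb EZ^t$ with repeated sets are also squares.

Let $\omega=\langle\sigma,\sigma'\rangle/n$. For a uniform vertex $i$, the pair $(\sigma_i,\sigma_i')$ consists of two uniform signs with correlation $\omega$. So for any function $f$ on $\{\pm1\}^s$,
$$\sum_{\mathbf i\in V^s}f(\sigma_{\mathbf i})f(\sigma'_{\mathbf i})=n^s\sum_{S\subset[s]}\hat f(S)^2\omega^{|S|}.$$
By inclusion–exclusion over coincidences of indices, $\sum_eh(\sigma_e)h(\sigma_e')$ is a bounded combination of such sums. In each of them, $f$ is obtained from $h$ by identifying variables.

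- The term with $s=k$ is $O\big(n^k(h_2^2\omega^2+\omega^4)\big)$.
- For $s=k-1$, the function $f$ is even and has mean $h_2$. These terms are $O\big(n^{k-1}(h_2^2+\omega^2)\big)$.
- The remaining terms are $O(n^{k-2})$.

Thus, with $\zeta=\omega^2+1/n$,
$$|Z|\le Cnd\,(h_2^2\zeta+\zeta^2).$$

Hoeffding's inequality for sampling without replacement gives $\mathbb P(|\omega|\ge u)\le2e^{-nu^2/4}$. Hence $\mathbb E\zeta^t\le(Ct/n)^t$ for all $t\ge1$. Using $t!\ge(t/e)^t$, we get
$$\frac{\mathbb E|Z|^t}{t!}\le\Big(C'\big(dh_2^2+dt/n\big)\Big)^t.$$
For small $c$ and large $n$, this is at most $2^{-t}$ for all $t\le D$. It tends to $0$ for each fixed $t$. So (10) is $o(1)$.

**Part 2.** Run the algorithm and count the edges not cut by its output bisection. Put $m_0=2\binom{n/2}kL/\binom{n-1}{k-1}=\Theta(nL)$.

Under $\mathcal P$, the count for $\sigma$ is whp $(1+o(1))\alpha m_0$. Under $\mathcal Q$, a Chernoff bound and a union bound show that whp every bisection has count $(1+o(1))\bar gm_0$. In all three cases $\bar g/\alpha$ is bounded away from $1$. So we accept when the count is within a sufficiently small constant relative error of $\alpha m_0$. ∎

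### 6.2 A reduction from noisy 4-XOR

In *noisy 4-XOR* with fixed bias $\vartheta\in(-1,1)$, the task is to find a uniformly random hidden bisection $\sigma$. Each sample consists of a uniform 4-set $S$ and a random sign with mean $\vartheta\prod_{i\in S}\sigma_i$. Polynomial-time algorithms are conjectured to need $n^{2-o(1)}$ samples; see [FPV].

For $k\ge5$ and $x\in\{\pm1\}^k$, let $\chi(x)$ be the average of $\prod_{i\in S}x_i$ over 4-sets $S\subset[k]$. Let $\chi_k$ be its maximum over non-constant $x$.

Then $\chi_k<1$: if $x_i\ne x_j$, adjoining $i$ or $j$ to three other coordinates gives opposite products. Direct calculation gives $\chi_5=\chi_6=1/5$.

**Proposition 12.** Let $k\ge5$ and $\alpha<2\beta/(1+\chi_k)$. Suppose a polynomial-time algorithm recovers $\sigma$ with probability at least $s$ against every monotone adversary. Then, for some fixed $\vartheta\in(-1,1)$, noisy 4-XOR can be solved in polynomial time from $O(n\log n)$ samples, with probability at least $s-o(1)$.

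*Proof.* If $\alpha>\beta$, choose $\vartheta$ near $1$ and $g_0>0$ such that
$$g_0(1+\vartheta)>\alpha,\qquad g_0(1+\vartheta\chi_k)<\beta.$$
If $\alpha<\beta$, choose $\vartheta$ near $-1$ and $g_0>0$ such that both inequalities are reversed.

Draw $\mathrm{Poi}(2g_0nL/k)$ samples and keep those with sign $+1$. Extend each kept 4-set to a $k$-set by adding uniformly random new vertices. Given $\sigma$, the multiplicities of the $k$-sets $e$ are independent Poisson variables with means
$$g_0\big(1+\vartheta\chi(\sigma_e)\big)L\Big/\binom{n-1}{k-1}.$$

Let $H'$ consist of the sets that appear. If $\alpha>\beta$ and $n$ is large, pure sets appear with probability at least $p$ and mixed sets with probability at most $q$. If $\alpha<\beta$, the reverse holds. In either case $H'$ can be coupled with $H$ as a monotone perturbation. Run the assumed algorithm on $H'$. ∎

For $k=5,6$, this covers every ratio $\alpha/\beta<5/3$. A reduction from a standard problem that covers the whole range up to $\rho_k$ remains open.
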